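\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbU}{\mathbb U}
\newcommand{\calX}{\mathcal X}
\newcommand{\calK}{\mathcal K}
\newcommand{\calB}{\mathcal B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\wh}{\widehat}
\newcommand{\veps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\linspan}{\operatorname{span}}

\title[Lifted kernel EDMD models]{Lifted kernel EDMD models: Spectral convergence, a sharp stability threshold, and infinite-horizon error bounds}
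\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kernel extended dynamic mode decomposition (kEDMD) turns samples of a nonlinear system into a matrix. We determine when the eigenvalues and the powers of this matrix can be trusted. Consider a smooth system with an exponentially stable equilibrium, let $A$ be the Jacobian at that point, and use a kernel of Sobolev order $s$. On arbitrary scattered data, the kEDMD spectrum converges without pollution outside the disc of radius $\|A\|^s|\det A|^{-1/2}$. If this radius is less than one, the lifted linear model is stable and its prediction error has optimal order uniformly in time. The threshold $\|A\|=1$ is sharp: if $\|A\|>1$, then for Mat\'ern kernels of large integer order and i.i.d.\ samples the matrix is almost surely unstable for infinitely many sample sizes. For large $s$, a linear change of coordinates always restores stability. Finally, a control system has uniformly stable kEDMD models for some kernel if and only if it is incrementally exponentially stable.
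\end{abstract}
\maketitle

\section{Introduction}

The appeal of the Koopman approach is that it replaces nonlinear dynamics by a linear model which can be learned from data, see~\cite{Tutorial} for an overview. Extended dynamic mode decomposition (EDMD) and its kernel version kEDMD~\cite{Williams} return a matrix. One iterates this matrix to predict, computes its eigenvalues to assess stability, and inserts it into Lyapunov equations. Each of these steps presupposes that the matrix reflects the long-term behavior of the system. In practice, stable systems often produce unstable matrices, and stability is then imposed as a constraint in the regression~\cite{Dahdah,Mamakoukas}.

Strong convergence of EDMD was shown in~\cite{KordaMezic}, and uniform one-step error bounds for kEDMD in~\cite{Koehne}. Bold, Philipp, Schaller, and Worthmann~\cite{Bold} obtained bounds proportional to the distance from an equilibrium and deduced that a kEDMD surrogate inherits asymptotic stability; see also~\cite{Straesser}. Their surrogate returns to the state space after every step and is therefore nonlinear. They point out that their bounds imply no spectral convergence. Such convergence is known in analytic settings~\cite{MauroyMezic,Slipantschuk,Wormell} and for classes of stochastic systems~\cite{Kostic}, and residual-based algorithms provide a posteriori error control~\cite{Boulle,Conradie}. Closest to our work, Tang~\cite{Tang} bounds the essential spectral radius of the Koopman operator of a stable equilibrium on Sobolev-type spaces. He proves spectral convergence for a different estimator, obtained by Markov smoothing, whose positivity is used in the proof. Tang and Ye~\cite{TangYe} compute Lyapunov functions from kEDMD under the assumption that the learned operator is stable. To our knowledge, it has been open whether the kEDMD matrix itself inherits stability and whether its eigenvalues converge.

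We answer both questions. Let $A$ be the Jacobian at an exponentially stable equilibrium, let $s$ be the Sobolev order of the kernel, and set
\begin{equation}\label{eq:gamma}
\gamma(A):=\|A\|^s|\det A|^{-1/2}.
\end{equation}
Our contribution has three parts. First, the kEDMD spectrum converges, with multiplicities, outside the disc of radius $\gamma(A)$. If $\gamma(A)<1$, the lifted model is stable, and its error over an infinite horizon has the same order as over one step (Theorem~\ref{thm:main}). The dynamics may expand strongly away from the equilibrium, and the data only need a small fill distance. Second, the norm in~\eqref{eq:gamma} cannot be replaced by the spectral radius. If $\|A\|>1$, eigenvalues of modulus about $\frac25\|A\|^{s-n/2}$ or more occur for arbitrarily dense data, including quasi-uniform and random data (Theorem~\ref{thm:unstable}). For smooth kernels, stability is thus decided by whether $\|A\|$ is smaller or larger than one, which can be influenced by the choice of coordinates. Third, we characterize the control systems that have uniformly stable lifted models and bound the error for all input sequences and all times (Theorem~\ref{thm:control}).

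The main tool is that kernel regression asymptotically commutes with multiplication by smooth functions, on arbitrary point sets (Lemma~\ref{lem:comm}). This is a counterpart of superapproximation for finite elements~\cite{NitscheSchatz} and of the commutator property of splines~\cite{SloanWendland}. It yields a uniform estimate of Lasota--Yorke type, which we use in the spirit of~\cite{KellerLiverani}. General Galerkin theory~\cite{Descloux} only confines pollution to the essential numerical range, which is governed by the worst Jacobian in the whole domain.

Section~\ref{sec:kedmd} introduces the lifted models and proves the basic estimates. Section~\ref{sec:stability} contains the results on spectra and stability, and Section~\ref{sec:control} treats control systems. We conclude in Section~\ref{sec:concl}. The proof for random data is given in the appendix.

\smallskip\noindent
{\bf Notation.} We write $|\cdot|$ for the Euclidean norm, $\|A\|$ for the induced matrix norm, and $r(A)$ for the spectral radius. Further, $\calB_a$ is the ball of radius $a$ around the origin, $\Pi_m$ is the space of polynomials of degree at most $m$, and $\wto$ denotes weak convergence. The push-forward of a compactly supported distribution is $(G_*\mu)(f)=\mu(f\circ G)$, and $\|\mu\|_{H^t}^2=(2\pi)^{-n}\int|\wh\mu|^2(1+|\xi|^2)^t\,\mathrm d\xi$. Function spaces are complex. Constants $C$ never depend on the data or on time.

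\section{Koopman operator and lifted kEDMD models}\label{sec:kedmd}

Let $\Omega\subset\R^n$ be the closure of a bounded, connected Lipschitz domain. Any $x,y\in\Omega$ are then joined in $\Omega$ by a path of length at most $C|x-y|$. We consider
\begin{equation}\tag{DS}\label{eq:DS}
x^+=F(x),
\end{equation}
where $F$ is \emph{admissible}: it is $C^\infty$ near $\Omega$, it maps $\Omega$ injectively into itself, and $\det DF\ne0$ on $\Omega$. Apart from the smoothness, this is the setting of~\cite{Bold}.

To prepare for Section~\ref{sec:control}, we allow in this section a family of admissible maps $F_u$. Here, $u$ ranges over a compact subset $\bbU$ of a Euclidean space, and $(x,u)\mapsto F_u(x)$ is smooth near $\Omega\times\bbU$. For $\bu\in\bbU^t$, we write $F_\bu=F_{u_t}\circ\dots\circ F_{u_1}$, and likewise for operators. The index is dropped for~\eqref{eq:DS}.

\subsection{Kernel EDMD as a linear model}

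Let $\mathsf k(x,y)=\Phi(x-y)$ with a real, even, continuous, integrable function $\Phi$ such that
\begin{equation}\tag{K}\label{eq:K}
\wh\Phi>0,\qquad \lim_{|\xi|\to\infty}|\xi|^{2s}\wh\Phi(\xi)=c_\Phi\in(0,\infty),\qquad \nu:=s-\tfrac n2>1.
\end{equation}
The Mat\'ern kernel, $\wh\Phi=(1+|\xi|^2)^{-s}$, satisfies~\eqref{eq:K}. So does the Wendland function $\phi_{n,k}$, $k\ge1$, for even $n$, with $\nu=k+\frac12$. For odd $n$, one has to take $\phi_{n+1,k}$ instead; see the asymptotics in~\cite[Theorem~1]{Bevilacqua}.

The reproducing kernel Hilbert space (RKHS) $\bbH$ on $\Omega$ is $H^s(\Omega)$ with an equivalent norm~\cite{Wendland}. We work in its dual $\bbM$, the closure of $\linspan\{\delta_x:x\in\Omega\}$ in $H^{-s}(\R^n)$ under the equivalent norm
\[
\|\mu\|^2=(2\pi)^{-n}\int|\wh\mu|^2\,\wh\Phi\,\mathrm d\xi .
\]
Thus $\langle\delta_x,\delta_y\rangle=\mathsf k(x,y)$, and $\|\delta_x-\delta_y\|\asymp|x-y|$ on $\Omega$ because $\nu>1$. The dual of the Koopman operator $\calK_uf=f\circ F_u$ is $T_u=(F_u)_*$. It is bounded on $\bbM$, uniformly in $u$.

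Let $\calX=\{x_1,\dots,x_d\}\subset\Omega$ have fill distance $h_\calX=\max_{x\in\Omega}\operatorname{dist}(x,\calX)$, and let $\lambda\ge0$ be a regularization parameter. With $\mathbf K_\calX=(\mathsf k(x_i,x_j))_{i,j}$ and $\mathbf k_\calX(x)=(\mathsf k(x_i,x))_i$, the lifting and the \emph{kEDMD matrix} are
\[
\Psi(x)=(\mathbf K_\calX+\lambda I)^{-1}\mathbf k_\calX(x),\qquad M_u=\big[\Psi(F_u(x_1)),\dots,\Psi(F_u(x_d))\big].
\]
The lifted model predicts $f(F_\bu(x))$ by $f_\calX^\top M_\bu\Psi(x)$, where $f_\calX=(f(x_i))_i$.

We identify $z\in\mathbb C^d$ with $\sum_iz_i\delta_{x_i}$, so that $\|z\|^2=z^*\mathbf K_\calX z$, and denote the space of these measures by $V_\calX$. Then $\Psi(x)=R\delta_x$, where $R$ is the orthogonal projection onto $V_\calX$ if $\lambda=0$, and
\[
R=S(S+\lambda)^{-1},\qquad S=\sum\nolimits_i\langle\cdot,\delta_{x_i}\rangle\delta_{x_i},
\]
if $\lambda>0$. In both cases $0\le R\le I$ and $M_u=RT_u|_{V_\calX}$. The dual of $R$ is the regression operator $R^\lambda_\calX f=f_\calX^\top\Psi$. Hence $M$, $RT$, and the approximant $\wh\calK_\lambda=R_\calX^\lambda\calK$ of~\cite{Bold} have the same nonzero eigenvalues.

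Kernel regression does not reproduce constants exactly, which causes a slow drift. We remove it by the normalization
\[
\Psi^\circ(x)=\Psi(x)+\big(1-\mathbf 1^\top\Psi(x)\big)e_1,\qquad R^\circ\mu=R\mu+\big((I-R)\mu\big)(1)\,\delta_{x_1}.
\]
The corresponding matrix $M_u^\circ$ is the restriction of $\wh T_u:=R^\circ T_u$ to $V_\calX$. The operator $\wh T_u$ leaves $\bbM_0=\{\mu\in\bbM:\mu(1)=0\}$ invariant.

\begin{remark}\label{rem:vanilla}
If $\lambda=0$ and $x_1$ is an equilibrium of~\eqref{eq:DS}, then $Me_1=M^\circ e_1=e_1$, and the two matrices differ only in their first row. They have the same eigenvalues and give the same predictions whenever $f(x_1)=0$.
\end{remark}

We call $\eta:=h_\calX+\lambda^{1/(2\nu)}$ the \emph{resolution}. Limits $\eta\to0$ are taken over all pairs $(\calX,\lambda)$. We use the following sampling inequalities~\cite[Theorem~4.1]{Arcangeli}. If $D$ is a bounded Lipschitz domain and a finite set $Z\subset\overline D$ has sufficiently small fill distance $h$, then all $g\in H^s(D)$ satisfy
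\begin{align}
\|\partial^\alpha g\|_{L^\infty(D)}&\le C\big(h^{\nu-|\alpha|}\|g\|_{H^s(D)}+h^{-|\alpha|}\max\nolimits_Z|g|\big)&&\text{if }|\alpha|<\nu,\label{eq:samp1}\\
\|g\|_{H^{s-1}(D)}&\le Ch\|g\|_{H^s(D)}&&\text{if }s\in\N,\ g|_Z=0.\label{eq:samp2}
\end{align}

\begin{lemma}\label{lem:approx}
For small $\eta$, all $x,y\in\Omega$, and $|\alpha|<\nu$, we have
\[
\|(I-R)\partial^\alpha\delta_x\|\le C\eta^{\nu-|\alpha|},\qquad\|(I-R)(\delta_x-\delta_y)\|\le C\eta^{\nu-1}|x-y|,
\]
and the same holds for $R^\circ$. As $\eta\to0$, $R\to I$ strongly and $\|R^\circ-R\|\to0$.
\end{lemma}
\begin{proof}
The residual $g=f-R_\calX^\lambda f$ satisfies $\|g\|_\bbH\le\|f\|_\bbH$ and $\max_\calX|g|\le\sqrt\lambda\|f\|_\bbH$. Apply~\eqref{eq:samp1} to a maximal $\eta$-separated subset of $\calX$, whose fill distance is comparable to $\eta$. This gives the first bound, and integration along a path gives the second. Strong convergence follows by density. Finally, $\|(I-R^\circ)\mu\|\le C\|(I-R)\mu\|$ and $\|R^\circ-R\|\le C\|1-R_\calX^\lambda1\|_\bbH$.
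\end{proof}

\subsection{A uniform bound at high frequencies}

Since $T_u$ is not compact, $RT_u$ does not converge to it in norm. The obstruction consists of weakly null sequences, and the next theorem controls their growth. With $\gamma$ from~\eqref{eq:gamma}, let
\[
\Gamma_t:=\sup\prod_{i=1}^t\gamma\big(DF_{u_i}(x(i-1))\big),\qquad \varrho:=\lim_{t\to\infty}\Gamma_t^{1/t},
\]
where the supremum is over all trajectories $x(i)=F_{u_i}(x(i-1))$ in $\Omega$. The limit exists by submultiplicativity. Note that $\gamma(B)\ge\|B\|^\nu$ for every invertible matrix $B$.

\begin{theorem}\label{thm:LY}
Fix $t\in\N$. Consider data with resolutions $\eta_j\to0$, words $\bu_j\in\bbU^t$, and $\mu_j\wto0$ in $\bbM$. Then
\begin{equation}\label{eq:LY}
\limsup_j\|\wh T_{\bu_j}\mu_j\|\le\Gamma_t\limsup_j\|\mu_j\|.
\end{equation}
The same holds with $\wh T_u$ replaced by $RT_u$ or by $T_u$.
\end{theorem}

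The point is that the factors in $\Gamma_t$ are multiplied along true trajectories, although a nonlocal regression is applied after each step. The proof needs two lemmas. In both, we use that the Fourier transforms of a weakly null sequence with supports in a fixed compact set tend to zero locally uniformly. By~\eqref{eq:K}, any two such sequences satisfy
\begin{equation}\label{eq:freeze}
\langle\mu_j,\omega_j\rangle=c_\Phi(J\mu_j,\omega_j)_{L^2}+o(1),\qquad J:=(1-\Delta)^{-s}.
\end{equation}

\begin{lemma}[Commutator property]\label{lem:comm}
Let $a$ denote multiplication by a smooth real function, and let $a^*$ be its adjoint in $\bbM$. Then
\[
Ra-aR=R(a-a^*)(I-R),
\]
and $\|Ra-aR\|\to0$ as $\eta\to0$.
\end{lemma}
\begin{proof}
We have $a\delta_x=a(x)\delta_x$. If $\lambda=0$, this gives $(I-R)aR=0$ and, by taking adjoints, $Ra^*(I-R)=0$. The identity follows. If $\lambda>0$, it gives $aS=Sa^*$, and
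\[
Ra-aR=\lambda(S+\lambda)^{-1}(Sa-aS)(S+\lambda)^{-1}=R(a-a^*)(I-R).
\]
The operator $Ja-aJ$ has order $-2s-1$. Hence~\eqref{eq:freeze} and Rellich's theorem yield $\langle(a-a^*)\mu_j,\omega_j\rangle\to0$ for all weakly null sequences in $\bbM$, that is, $a-a^*$ is compact. As $I-R$ is self-adjoint and tends to zero strongly, $\|(a-a^*)(I-R)\|\to0$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $G$ be a smooth diffeomorphism defined near a compact set $\Lambda$, and let $a,b$ be smooth real functions with $|a|\,\gamma(DG)<b$ on $\Lambda$. Let $G_j\to G$ and $a_j\to a$ in $C^\infty$ near $\Lambda$. If $\mu_j\wto0$ in $H^{-s}$ with supports in $\Lambda$, then
\[
\|(G_j)_*(a_j\mu_j)\|\le\|b\mu_j\|+o(1).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:freeze}, we may use the norm of $H^{-s}$. Multiply $a_j$ and $b$ by a common cutoff which equals one near $\Lambda$, so that $|a_j|\gamma(DG_j)\le b$ everywhere for large $j$. Then
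\[
\|b\mu\|_{H^{-s}}^2-\|(G_j)_*(a_j\mu)\|_{H^{-s}}^2=(Q_j\mu,\mu)_{L^2},\qquad Q_j=bJb-a_jG_j^*J(G_j)_*a_j,
\]
where $G_j^*$ is the pull-back. By the change of variables formula~\cite[Theorem~18.1.17]{Hormander}, the $Q_j$ form a bounded family of pseudodifferential operators of order $-2s$ with principal symbols
\[
b^2|\xi|^{-2s}-a_j^2\,|\det DG_j|^{-1}\,|DG_j^{-\top}\xi|^{-2s}\ge\big(b^2-a_j^2\gamma(DG_j)^2\big)|\xi|^{-2s}\ge0.
\]
The sharp G{\aa}rding inequality~\cite[Theorem~18.1.14]{Hormander} gives $(Q_j\mu_j,\mu_j)_{L^2}\ge-C\|\mu_j\|^2_{H^{-s-1/2}}$. The right-hand side tends to zero by Rellich's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
By Lemma~\ref{lem:approx}, it suffices to treat $RT_u$; the argument also applies with $I$ in place of $R$. Passing to a subsequence, we assume $\bu_j=(u_{j,1},\dots,u_{j,t})\to\bu$. Let $\veps>0$ and $b_t=1$. For $i=t,\dots,1$, choose a smooth function $b_{i-1}$ with
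\[
0<b_{i-1}-(b_i\circ F_{u_i})\,\gamma(DF_{u_i})<\veps\quad\text{on }\Omega.
\]
Then $\max_\Omega b_0\le\Gamma_t+O(\veps)$. If $\omega_j\wto0$, then $RT_{u_{j,i}}\omega_j\wto0$. Moreover, Lemma~\ref{lem:comm}, the bound $\|R\|\le1$, and Lemma~\ref{lem:transport} give
\begin{align*}
\|b_iRT_{u_{j,i}}\omega_j\|&\le\|b_iT_{u_{j,i}}\omega_j\|+o(1)\\
&=\big\|T_{u_{j,i}}\big((b_i\circ F_{u_{j,i}})\omega_j\big)\big\|+o(1)\le\|b_{i-1}\omega_j\|+o(1).
\end{align*}
After $t$ such steps, the left-hand side of~\eqref{eq:LY} is bounded by $\limsup\|b_0\mu_j\|$. By Lemma~\ref{lem:transport} with $G=\operatorname{id}$, this is at most $\max_\Omega b_0\cdot\limsup\|\mu_j\|$. Now let $\veps\to0$.
\end{proof}

\subsection{Uniform stability and prediction error}

\begin{definition}
The lifted models are \emph{uniformly stable} with rate $\theta\in(0,1)$ if there are $C,\eta_0>0$ such that $\|\wh T_\bu\mu\|\le C\theta^t\|\mu\|$ for all data with $\eta\le\eta_0$ and all $t\in\N$, $\bu\in\bbU^t$, $\mu\in\bbM_0$.
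\end{definition}

For~\eqref{eq:DS}, this implies that $1$ is a simple eigenvalue of $M^\circ$ and that all other eigenvalues have modulus at most $\theta$. The next result, like Lemma~\ref{lem:approx}, holds for every kernel on $\Omega$ whose RKHS is $H^s(\Omega)$ with $\nu>1$.

\begin{proposition}\label{prop:stab}
{\rm(i)} Let $\theta_0<1$, and assume $|F_\bu(x)-F_\bu(y)|\le C\theta_0^t|x-y|$ for all $t$, $\bu\in\bbU^t$, and $x,y\in\Omega$. Assume also that~\eqref{eq:LY} holds for some $t=\tau$ with $\theta_0^\tau$ in place of $\Gamma_\tau$. Then the lifted models are uniformly stable with every rate $\theta\in(\theta_0,1)$.

{\rm(ii)} If the lifted models are uniformly stable with rate $\theta$ and $\eta$ is small, then for every trajectory $x(0),\dots,x(t)$ with inputs $\bu$ and every $f\in\bbH$,
\begin{equation}\label{eq:error}
\big|f(x(t))-f_\calX^\top M^\circ_\bu\Psi^\circ(x(0))\big|\le C\|f\|_\bbH\sum_{i=0}^t\theta^{t-i}\|(I-R^\circ)\delta_{x(i)}\|\le C\eta^\nu\|f\|_\bbH.
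\end{equation}
\end{proposition}
\begin{proof}
(i). Fix $\theta_1\in(\theta_0,\theta)$. Choose increasing finite-dimensional spaces $N_j$, spanned by differences $\delta_x-\delta_y$, whose union is dense in $\bbM_0$. For some $j$, we have $\|\wh T_\bu\mu\|\le\theta_1^\tau\|\mu\|$ whenever $\eta\le1/j$, $\bu\in\bbU^\tau$, and $\mu\in\bbM_0\ominus N_j$. Otherwise, we would find a weakly null sequence of unit vectors contradicting the assumption. Fix this $j$ and set
\[
c_l=\limsup_{\eta\to0}\ \sup_{\bu\in\bbU^{l\tau}}\|\wh T_\bu|_{\bbM_0}\|.
\]
For words of fixed length, Lemma~\ref{lem:approx} gives $\wh T_\bu\delta_x\to\delta_{F_\bu(x)}$ uniformly in $\bu$. Splitting $\mu\in\bbM_0$ into its components in $N_j$ and $\bbM_0\ominus N_j$ therefore yields $c_l\le C\theta_0^{l\tau}+\theta_1^\tau c_{l-1}$. Hence $c_l\le C\theta_1^{l\tau}$, and $c_l<\theta^{l\tau}$ for some $l$. The claim follows by cutting words into blocks of length $l\tau$.

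(ii). Let $z(i)$ be the state of the lifted model. The error $e(i)=\delta_{x(i)}-z(i)\in\bbM_0$ satisfies $e(0)=(I-R^\circ)\delta_{x(0)}$ and $e(i)=\wh T_{u_i}e(i-1)+(I-R^\circ)\delta_{x(i)}$. Solve this recursion and use Lemma~\ref{lem:approx}.
\end{proof}

For $\lambda=0$, the order $h_\calX^\nu$ is optimal already at $t=0$. This is seen by taking for $f$ a bump function supported in a gap of the data.

\section{Lifted surrogates: spectrum and stability}\label{sec:stability}

We call an equilibrium $x^*\in\operatorname{int}\Omega$ of~\eqref{eq:DS} a \emph{sink} if it attracts all of $\Omega$ and $A:=DF(x^*)$ satisfies $r(A)<1$. By compactness, the attraction is uniform. Consequently,
\begin{equation}\label{eq:sink}
\varrho=\gamma(A)\qquad\text{and}\qquad|F^t(x)-F^t(y)|\le C\theta_0^t|x-y|\quad\text{for each }\theta_0>r(A).
\end{equation}
Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of $A$, and write $\sigma^\alpha=\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}$ for $\alpha\in\N_0^n$.

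\subsection{Spectral convergence and inheritance of stability}

\begin{theorem}\label{thm:main}
Let $x^*$ be a sink, and let the kernel satisfy~\eqref{eq:K}.
\begin{itemize}
\item[\rm(i)] Let $r>\gamma(A)$ be different from all $|\sigma^\alpha|$. As $\eta\to0$, the eigenvalues of $M$ of modulus greater than $r$ converge, with algebraic multiplicities, to the family $(\sigma^\alpha:|\sigma^\alpha|>r)$. The associated spectral projections of $RT$ converge in norm to those of $T$. If $\sigma^\alpha$ occurs only once in the family, its error is $O(\eta^{\nu-|\alpha|})$.
\item[\rm(ii)] If $\gamma(A)<1$, the lifted models are uniformly stable with every rate $\theta\in(\max\{r(A),\gamma(A)\},1)$, and~\eqref{eq:error} holds. If, moreover, $\lambda=0$, $x_1=x^*$, and $f(x^*)=0$, then for small $h_\calX$, all $t\ge0$, and all $x\in\Omega$,
\[
\big|f(F^t(x))-f_\calX^\top M^t\Psi(x)\big|\le C\min\big\{h_\calX^\nu,\ h_\calX^{\nu-1}\theta^t|x-x^*|\big\}\|f\|_\bbH.
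\]
\end{itemize}
\end{theorem}
\begin{proof}
(i). We first identify the spectrum of $T$, compare~\cite{Tang}. By Theorem~\ref{thm:LY}, the essential norm of $T^t$ is at most $\Gamma_t$. So the spectrum in $\{|\zeta|>\gamma(A)\}$ consists of isolated eigenvalues of finite multiplicity. The space $\mathcal J=\linspan\{\partial^\alpha\delta_{x^*}:|\alpha|<\nu\}$ is invariant, and by the chain rule $T|_{\mathcal J}$ has the eigenvalues $\sigma^\alpha$, $|\alpha|<\nu$. These include all $\sigma^\alpha$ of modulus greater than $\gamma(A)$, because $\gamma(A)\ge r(A)^\nu$.

Suppose that the operator induced on $\bbM/\mathcal J$ had a spectral value $\zeta$ with $|\zeta|>\gamma(A)$. By duality, some nonzero $f\in\bbH$ annihilated by $\mathcal J$ would satisfy $f\circ F=\zeta f$. Sobolev's embedding gives $|f(x)|\le C|x-x^*|^{\nu'}$ for each $\nu'<\nu$, so that $|\zeta|^t|f(x)|\le C\theta_0^{\nu't}$ by~\eqref{eq:sink}. We can arrange $\theta_0^{\nu'}<|\zeta|$, which forces $f=0$. Hence the spectrum of $T$ outside the disc is exactly the stated family.

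Now let $\eta_j\to0$, and let $T_j=RT$ be the corresponding operators. Both $T_j$ and $T_j^*$ converge strongly. We claim that, for large $j$, the resolvents of $T_j$ are uniformly bounded on each compact subset of $\{|\zeta|>\gamma(A)\}$ that avoids the spectrum of $T$. Otherwise, along a subsequence, there are unit vectors $\mu_j$ and a point $\zeta$ of this set with $(\zeta-T_j)\mu_j\to0$. Each weak limit point of $(\mu_j)$ lies in $\ker(\zeta-T)=\{0\}$. Since also $(\zeta^t-T_j^t)\mu_j\to0$, Theorem~\ref{thm:LY} gives $|\zeta|^t\le\Gamma_t$ for all $t$. This contradicts $|\zeta|>\varrho$.

Next, take a small circle in $\{|\zeta|>r\}$ around an eigenvalue of $T$, and let $E_j$ and $E$ be the Riesz projections. By the claim, $E_j\to E$ strongly. For every $t$,
\[
E_j=\frac1{2\pi\mathrm i}\oint\zeta^{-t}(\zeta-T_j)^{-1}\,\mathrm d\zeta\ T_j^t .
\]
If $\mu_j\wto0$, then $\limsup\|E_j\mu_j\|\le Cr^{-t}\Gamma_t\limsup\|\mu_j\|$, and $t\to\infty$ gives $E_j\mu_j\to0$. Since $E$ has finite rank, $(E_j-E)\mu_j\to0$ for every weakly convergent sequence. Thus $\|E_j-E\|\to0$, and the ranks eventually agree.

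If $\sigma^\alpha$ is simple, its eigenvector $\mu$ is a combination of derivatives of $\delta_{x^*}$ of order at most $|\alpha|$. The nearby eigenvalue $\zeta_j$ satisfies $(\zeta_j-\sigma^\alpha)E_j\mu=\sigma^\alpha E_j(R-I)\mu$, and Lemma~\ref{lem:approx} gives the rate.

(ii). Combine~\eqref{eq:sink}, Theorem~\ref{thm:LY}, and Proposition~\ref{prop:stab}. For the last bound, use Remark~\ref{rem:vanilla} and insert into~\eqref{eq:error} the estimate
\[
\|(I-R^\circ)\delta_{x(i)}\|=\|(I-R^\circ)(\delta_{x(i)}-\delta_{x^*})\|\le Ch_\calX^{\nu-1}\theta_0^i|x-x^*|
\]
with $r(A)<\theta_0<\theta$.
\end{proof}

The condition $\gamma(A)<1$ can always be met.

\begin{corollary}\label{cor:coordinates}
Let $x^*$ be a sink and $r(A)^s<|\det A|^{1/2}$, which holds for all large $s$. Then there is an invertible matrix $L$ with $\gamma(LAL^{-1})<1$. For the kernel $\Phi(L(x-y))$, Theorem~\ref{thm:main} holds with $\gamma(LAL^{-1})$ in place of $\gamma(A)$.
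\end{corollary}
\begin{proof}
Choose $q>r(A)$ with $q^s<|\det A|^{1/2}$, solve $q^2P-A^\top PA=I$, and set $L=P^{1/2}$. Then $\|LAL^{-1}\|<q$. Apply the theorem in the coordinates $Lx$.
\end{proof}

The inequality $\gamma(LAL^{-1})<1$ is strict, so a sufficiently accurate estimate of $A$ suffices to find $L$.

We also obtain a stability test in the lifted space. Let $x^*$ be any equilibrium and $\psi(x)=\Psi^\circ(x)-\Psi^\circ(x^*)$. Then $\psi(F(x))-M^\circ\psi(x)=\wh T(I-R^\circ)(\delta_x-\delta_{x^*})$. For small $\eta$, Lemma~\ref{lem:approx} yields $\|\psi(x)\|\asymp|x-x^*|$ and
\[
\|\psi(F(x))-M^\circ\psi(x)\|\le\veps\|\psi(x)\|,\qquad\veps:=C_0\|T\|\eta^{\nu-1},
\]
where $C_0$ depends only on $\Omega$ and the kernel.

\begin{corollary}[Lyapunov certificate]\label{cor:certificate}
Suppose that the equation $Q-(M^\circ)^*QM^\circ=I$ on the Hilbert space $V_\calX\cap\bbM_0$ has a solution $Q\ge0$ with $2\veps\|Q\|^{3/2}<1$. Then $V=\langle Q\psi,\psi\rangle$ is a Lyapunov function proving exponential stability of $x^*$ for~\eqref{eq:DS} on $\Omega$. Conversely, if $x^*$ is a sink with $\gamma(A)<1$, such a solution exists for all sufficiently small $\eta$.
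\end{corollary}
\begin{proof}
Since $Q\ge I$, the triangle inequality gives
\[
V(F(x))^{1/2}\le\big((1-\|Q\|^{-1})^{1/2}+\veps\|Q\|^{1/2}\big)V(x)^{1/2},
\]
and the factor is less than one. Conversely, $Q=\sum_t((M^\circ)^*)^t(M^\circ)^t$ stays bounded by Theorem~\ref{thm:main}(ii), while $\veps\to0$.
\end{proof}

\subsection{Loss of stability and the sharp threshold}

In this subsection, $\lambda=0$. By \emph{random data} we mean $x^*$ together with the first $d$ terms of an i.i.d.\ sequence whose density on $\Omega$ is bounded above and bounded away from zero.

\begin{theorem}\label{thm:unstable}
Let $x^*$ be a sink with $\|A\|>r(A)$, and let the kernel satisfy~\eqref{eq:K} with $\nu\ge2$. There is $\zeta\in\mathbb C$ with $|\zeta|\ge\frac25\|A\|^\nu$ such that the following holds for every neighborhood $\mathcal Z$ of $\zeta$.
\begin{itemize}
\item[\rm(i)] Every data set can be enlarged by at most $\dim\Pi_{\lfloor\nu\rfloor}+2$ points, arbitrarily close to $x^*$, so that $M$ has an eigenvalue in $\mathcal Z$.
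\item[\rm(ii)] Let the kernel be the Mat\'ern kernel with $s\in\N$. For random data, the probability that $M$ has an eigenvalue in $\mathcal Z$ is bounded away from zero as $d\to\infty$. Almost surely, this event occurs for infinitely many $d$. It also occurs along a quasi-uniform sequence of data sets with $h_\calX\to0$.
\end{itemize}
\end{theorem}

For random data, $h_\calX\to0$ almost surely. Hence the two theorems combine as follows.

\begin{corollary}[Sharp threshold]
Let $x^*$ be a sink. For the Mat\'ern kernel of any sufficiently large integer order and random data, the following holds almost surely.
\begin{itemize}
\item[\rm(i)] If $\|A\|<1$, then for all large $d$ the spectrum of $M$ lies in the open unit disc, apart from the simple eigenvalue $1$.
\item[\rm(ii)] If $\|A\|>1$, then $r(M)>2$ for infinitely many $d$.
\end{itemize}
\end{corollary}

The eigenvalue $\zeta$ is created by a small cluster of samples around $x^*$. Let $x^*=0$ and $m=\lfloor\nu\rfloor$. For a finite set $Y\subset\R^n$, let $W(Y)$ be the space of measures on $Y$ that annihilate $\Pi_m$. Set
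\[
[\omega,\omega']=\int\wh\omega\,\overline{\wh{\omega'}}\,|\xi|^{-2s}\,\mathrm d\xi .
\]
Taylor expansion at $\xi=0$ shows that a measure $\omega$ on $Y$ satisfies $[\omega,\omega]<\infty$ if and only if $\omega\in W(Y)$. We call $\zeta$ a \emph{cluster eigenvalue} of $Y$ if there is a nonzero $\omega\in W(Y)$ with
\begin{equation}\label{eq:cluster}
[A_*\omega-\zeta\omega,\omega']=0\qquad\forall\,\omega'\in W(Y).
\end{equation}
We call $Y$ \emph{determining} if no nonzero polynomial in $\Pi_m$ vanishes on it. Every $Y$ can be made determining without changing $W(Y)$, by successively adding points that raise the rank of evaluation on $\Pi_m$.

We need three lemmas. The first constructs the cluster.

\begin{lemma}\label{lem:gadget}
Under the assumptions of Theorem~\ref{thm:unstable}, some determining set $Y\ni0$ with $\dim W(Y)\le2$ has a cluster eigenvalue of modulus at least $\frac25\|A\|^\nu$.
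\end{lemma}
\begin{proof}
Choose a unit vector $v$ with $|Av|=\|A\|$. As $\|A\|>r(A)$, the vectors $v$ and $Av$ span a plane, on which we use the coordinates $(p,q)\mapsto pv+qAv$. Let
\[
\omega_1=\sum_{i=0}^{m+1}(-1)^i\binom{m+1}i\delta_{iv},\qquad\omega_2=A_*\omega_1,
\]
and let $Y_0$ be the union of their supports. The evaluations at $(i,0)$ and $(0,i)$, $0\le i\le m$, are independent on $\Pi_m$. Hence $W(Y_0)=\linspan\{\omega_1,\omega_2\}$. By rotation and scaling, $[\omega_2,\omega_2]=\|A\|^{2\nu}[\omega_1,\omega_1]$. The orthogonal compression $B$ of $A_*$ to $W(Y_0)$ is thus a real $2\times2$ matrix with $\|B\|\ge\|A\|^\nu$.

Let $B_+$ and $B_-$ be the symmetric and skew parts of $B$, and let $c=\sqrt2-1>\frac25$. If $\|B_+\|<c\|B\|$, then
\[
r(B)^2\ge\det B\ge\|B_-\|^2-\|B_+\|^2\ge\big((1-c)^2-c^2\big)\|B\|^2=c^2\|B\|^2,
\]
and $Y_0$ has the required eigenvalue.

Otherwise, some real $\omega=a\omega_1+b\omega_2\neq0$ satisfies $|[A_*\omega,\omega]|\ge c\|B\|[\omega,\omega]$. We isolate this direction by a perturbation. Add to $Y_0$ the points $(-1-i,-1-j)$ with $i,j\in\N_0$ and $1\le i+j\le m-2$. The resulting set $Y_1$ has $\binom{m+2}2+1$ points. A polynomial of degree at most $m$ on the plane that vanishes on $Y_1$ is divisible by $pq$. The quotient vanishes at all but one point of a triangular lattice that is unisolvent for degree $m-2$. So these polynomials are exactly the multiples of
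\[
\pi(p,q)=pq\prod_{l=1}^{m-2}(p+q+2+l).
\]
It follows that $\dim W(Y_1)=2$, that is, $W(Y_1)=W(Y_0)$.

Now move $(1,0)$ to $(1,\veps b)$ and $(0,1)$ to $(-\veps a,1)$, and call the new set $Y^\veps$. By counting points, $W(Y^\veps)\ne\{0\}$. As $\veps\to0$, every limit of normalized coefficient vectors from $W(Y^\veps)$ represents a measure $a'\omega_1+b'\omega_2$. Testing with $\pi/\veps$ before taking the limit gives $a'b=b'a$. Hence, for small $\veps\neq0$, the space $W(Y^\veps)$ is spanned by a single measure $\omega^\veps$ whose coefficients converge to those of $\omega$. Its cluster eigenvalue is $[A_*\omega^\veps,\omega^\veps]/[\omega^\veps,\omega^\veps]$. All Fourier transforms involved are bounded by $C\min\{1,|\xi|^{m+1}\}$, so this quotient converges to $[A_*\omega,\omega]/[\omega,\omega]$. Its modulus exceeds $\frac25\|A\|^\nu$ for small $\veps$.

In both cases, we finally enlarge the set to a determining one.
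\end{proof}

The second lemma turns a cluster eigenvalue into an approximate eigenvalue.

\begin{lemma}\label{lem:quasi}
Let $\zeta$ be a cluster eigenvalue of a determining set $Y$. Let $Y_j\to Y$ pointwise and $\veps_j\searrow0$. Let the maps $F_j$ be bounded in $C^{m+1}$ near $0$, with $F_j(0)=0$ and $DF_j(0)=A$. Then there are measures $\mu_j$ on $\veps_jY_j$ with $\lim\|\mu_j\|\in(0,\infty)$ such that the residuals $\rho_j=(F_j)_*\mu_j-\zeta\mu_j$ satisfy
\[
\rho_j\wto0\qquad\text{and}\qquad\sup\{|\langle\rho_j,\mu\rangle|:\mu\in V_{\veps_jY_j},\ \|\mu\|\le1\}\to0 .
\]
\end{lemma}
\begin{proof}
Let $\omega$ be as in~\eqref{eq:cluster}. Since $Y$ is determining, there are $\omega_j\in W(Y_j)$ whose coefficients converge to those of $\omega$. Define the dilation $D_j\delta_y=\veps_j^{-\nu}\delta_{\veps_jy}$ and set $\mu_j=D_j\omega_j$. For finitely supported measures,
\[
\langle D_j\omega',D_j\omega''\rangle=(2\pi)^{-n}\int\wh{\omega'}\,\overline{\wh{\omega''}}\,\varphi_j\,\mathrm d\xi,\qquad\varphi_j(\xi):=\veps_j^{-2s}\wh\Phi(\xi/\veps_j).
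\]
By~\eqref{eq:K}, $\varphi_j\asymp(\veps_j+|\xi|)^{-2s}$ and $\varphi_j\to c_\Phi|\xi|^{-2s}$ for $\xi\ne0$.

We have $\rho_j=D_j\tilde\rho_j$ with $\tilde\rho_j=(G_j)_*\omega_j-\zeta\omega_j$ and $G_j(y)=F_j(\veps_jy)/\veps_j\to Ay$. The derivatives of order $m+1$ of $y\mapsto e^{-\mathrm i\xi\cdot G_j(y)}$ are $O((\veps_j+|\xi|)^{m+1})$ on bounded sets. As $\omega_j$ annihilates $\Pi_m$, the Fourier transforms of $\omega_j$ and $\tilde\rho_j$ are bounded by $C\min\{1,(\veps_j+|\xi|)^{m+1}\}$. Since $m+1>\nu$, their products with $\varphi_j^{1/2}$ converge in $L^2$ by dominated convergence. In particular, $\|\mu_j\|$ has a positive limit and $\rho_j$ is bounded. Moreover, $\wh{\rho_j}=O(\veps_j^{m+1-\nu})$ locally uniformly, so $\rho_j\wto0$.

Let $\omega_j'$ be measures on $Y_j$ with $\|D_j\omega'_j\|\le1$. Restricting the integral to $1\le|\xi|\le2$ shows that their coefficients are bounded. Along a subsequence, they converge to those of a measure $\omega'$ on $Y$, and $\omega'\in W(Y)$ by Fatou's lemma. The functions $\wh{\omega_j'}\varphi_j^{1/2}$ are bounded in $L^2$ and converge pointwise, hence weakly. Therefore $\langle\rho_j,D_j\omega_j'\rangle$ tends to a multiple of $[A_*\omega-\zeta\omega,\omega']=0$.
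\end{proof}

For large non-normal matrices, approximate eigenvalues need not be close to true ones. The third lemma gives a condition under which they are.

\begin{lemma}\label{lem:rank}
Let $\zeta\ne0$, and let $B_j$ be uniformly bounded operators on finite-dimensional Hilbert spaces. Suppose that $B_j$ has norm at most $|\zeta|/2$ on a subspace of bounded codimension. If the smallest singular value of $\zeta-B_j$ tends to zero, then so does the distance from $\zeta$ to the spectrum of $B_j$.
\end{lemma}
\begin{proof}
Write $B_j=B_j'+B_j''$ with $\|B_j'\|\le|\zeta|/2$ and $B_j''$ of bounded rank and norm. The functions $\Delta_j(w)=\det(I-(w-B_j')^{-1}B_j'')$ are holomorphic and locally uniformly bounded on $\{|w|>|\zeta|/2\}\cup\{\infty\}$. They equal $1$ at infinity, and their zeros are eigenvalues of $B_j$. Cramer's rule on a reducing subspace of bounded dimension gives $\|(\zeta-B_j)^{-1}\|\le C/|\Delta_j(\zeta)|$. So $\Delta_j(\zeta)\to0$, and the theorems of Montel and Hurwitz finish the proof.
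\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Take $Y$ and $\zeta$ from Lemma~\ref{lem:gadget}. For (i), let $\calX_j=\calX\cup\veps_jY$ with $\veps_j\searrow0$, and apply Lemma~\ref{lem:quasi} with $F_j=F$ and $Y_j=Y$. Fix a cutoff $\chi$ that equals one near $0$ and vanishes on $\calX\setminus\{0\}$. For a unit vector $\mu\in V_{\calX_j}$, the measure $\chi\mu$ is bounded in $V_{\veps_jY}$, and $(1-\chi)\mu$ is bounded in the fixed finite-dimensional space $V_\calX$. Thus $\langle\rho_j,\mu\rangle\to0$ uniformly in $\mu$, which means $(M-\zeta)\mu_j=R\rho_j\to0$. The matrices have fixed size and norm at most $\|T\|$, so Lemma~\ref{lem:rank} applies. Part (ii) is proved in Appendix~\ref{app}.
\end{proof}

\subsection{Examples}

We use the Wendland kernel with $n=2$ and $k=1$, so that $\nu=\frac32$. The test system of~\cite[Section~3.3]{Bold} reads, in complex notation,
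\[
F(x)=\tfrac18(|x|^2-1+\mathrm i)\,x,\qquad x\in\Omega=[-2,2]^2 .
\]
It maps $\Omega$ into itself and satisfies $|F(x)|\le\frac{\sqrt{50}}8|x|$. Further, $|F(x)|^2=g(|x|^2)$ and $\det DF(x)=g'(|x|^2)$ with $g'(t)=(3t^2-4t+2)/64>0$. So $F$ is admissible and the origin is a sink, although $F$ expands area near the corners. Here $\gamma(A)=(\sqrt2/8)^{3/2}<0.075$. By Theorem~\ref{thm:main}, three eigenvalues of $M$ converge to $1$ and $(-1\pm\mathrm i)/8$, and all others eventually have modulus below $0.075$. The normalized linear predictor has error $O(\eta^{3/2})$ for all times.

The same kernel can fail for other sinks. For $\nu=\frac32$, the form $[\omega,\omega']$ is a constant multiple of $\iint|y-y'|^3\,\mathrm d\omega\,\mathrm d\overline{\omega'}$, see~\cite[Chapter~8]{Wendland}. If $|v|=1$ and $|Av|=\|A\|$, the set $\{-v,0,v\}$ therefore has the cluster eigenvalue
\[
\zeta=\frac{|Av+v|^3+|Av-v|^3-2\|A\|^3-2}4\ge\frac{(1+\|A\|^2)^{3/2}-\|A\|^3-1}2,
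\]
where we used convexity. For $\|A\|\ge2$, this exceeds $1.09$. The proof of Theorem~\ref{thm:unstable}(i) then shows that every data set can be enlarged to one with an unstable matrix.

\section{Lifted models of control systems}\label{sec:control}

We return to $x^+=F_u(x)$, $u\in\bbU$, and its lifted model $z^+=M_u^\circ z$. For a control-affine system $F_u=g_0+Gu$, experiments at each $x_i$ with inputs that affinely span the input space determine $F_u(x_i)$, and hence $M_u^\circ$, for all $u$. We call the system \emph{incrementally exponentially stable} if $|F_\bu(x)-F_\bu(y)|\le Cq^t|x-y|$ for some $q<1$ and all $t$, $\bu\in\bbU^t$, and $x,y\in\Omega$.

\begin{theorem}\label{thm:control}
{\rm(i)} If the kernel satisfies~\eqref{eq:K} and $\varrho<1$, the lifted models are uniformly stable.

{\rm(ii)} The system is incrementally exponentially stable if and only if the lifted models are uniformly stable for some kernel on $\Omega$ whose RKHS is $H^s(\Omega)$ with $s>n/2+1$.

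For the kernels in {\rm(i)} and {\rm(ii)}, the error bound $C\eta^\nu\|f\|_\bbH$ in~\eqref{eq:error} holds for all input sequences and all times.
\end{theorem}

The kernel constructed for (ii) compares short trajectories. Trajectory kernels appear in~\cite{Bevanda}, and the renorming idea goes back to~\cite{RotaStrang}. For exact Koopman embeddings, a link to contraction was found in~\cite{YiManchester}.

\begin{proof}
(i). Since $\gamma(B)\ge\|B\|^\nu$, we have $\|DF_\bu\|\le\Gamma_t^{1/\nu}$. By Theorem~\ref{thm:LY}, Proposition~\ref{prop:stab} applies with any $\theta_0\in(\varrho^{1/\nu},1)$.

(ii). If the models are uniformly stable, take $\mu=\delta_x-\delta_y$ and let $\eta\to0$. This gives $\|\delta_{F_\bu(x)}-\delta_{F_\bu(y)}\|\le C\theta^t\|\delta_x-\delta_y\|$, which is incremental exponential stability.

Conversely, choose $\tau$ with $\|DF_\bv\|\le\frac14$ on $\Omega$ for all $\bv\in\bbU^\tau$. Set $p=2^{-1/\tau}$, and fix $c>1$ with $c^2p<1$. By uniform continuity, there is a finite set $N\subset\bbU$ with the following property. For each $u\in\bbU$ there is $u'\in N$ such that, for all words $\bv$ of length less than $\tau$, the map
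\[
H=(F_\bv\circ F_u)\circ(F_\bv\circ F_{u'})^{-1}
\]
satisfies $\|DH\|<c$ and $\|(DH)^{-1}\|<c$ on $F_\bv(F_{u'}(\Omega))$. In particular, $\gamma(DH)<c^{2s}$. None of these choices depends on $s$. For $\bv\in N^\tau$, we have $p^{-2s\tau}\gamma(DF_\bv)^2\le4^{-s}/|\det DF_\bv|$. We take $s>n/2+1$ so large that this is less than $|N|^{-\tau}$ on $\Omega$.

With the Mat\'ern kernel $\mathsf k$ of order $s$, define
\[
\mathsf k_\tau(x,y)=\sum_{t=0}^{\tau-1}p^{-2st}\sum_{\bv\in N^t}\mathsf k(F_\bv(x),F_\bv(y)).
\]
The associated dual norm, $\|\mu\|_\tau^2=\sum_{t<\tau}p^{-2st}\sum_{\bv\in N^t}\|T_\bv\mu\|^2$, is equivalent to $\|\cdot\|$. So the RKHS is again $H^s(\Omega)$. Let $\mu_j\wto0$ and $u_j\to u$. Lemma~\ref{lem:transport}, applied to $H$, yields $\|T_\bv T_{u_j}\mu_j\|\le c^{2s}\|T_\bv T_{u'}\mu_j\|+o(1)$. Therefore
\[
\|T_{u_j}\mu_j\|_\tau^2\le(c^2p)^{2s}\sum_{t=1}^{\tau}p^{-2st}\sum_{\bv\in N^t}\|T_\bv\mu_j\|^2+o(1)\le(c^2p)^{2s}\|\mu_j\|_\tau^2+o(1).
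\]
In the last step, we used that the term $t=\tau$ is at most $\|\mu_j\|^2+o(1)$, by Lemma~\ref{lem:transport} and the choice of $s$. The operator $R^\circ$ belonging to $\mathsf k_\tau$ has norm at most $1+o(1)$ with respect to $\|\cdot\|_\tau$. Hence~\eqref{eq:LY} holds in this norm for one step with the factor $(c^2p)^s<1$, and Proposition~\ref{prop:stab} completes the proof.
\end{proof}

\begin{remark}
{\rm(a)} \emph{Bilinear models.} Let $\bbU$ be a polytope, triangulated with vertices $v_i$, mesh size $h_\bbU$, and hat functions $p_i$. The model $z^+=\sum_ip_i(u)M^\circ_{v_i}z$ is bilinear in $z$ and $(p_i(u))_i$. Its transition matrices are convex combinations of the $M_\bv^\circ$, so it inherits uniform stability. If $\nu>2$, the map $u\mapsto\delta_{F_u(x)}\in\bbM$ is $C^2$. The recursion in Proposition~\ref{prop:stab}{\rm(ii)} then gives the error $O(\eta^\nu+h_\bbU^2)$ uniformly in time.

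{\rm(b)} \emph{Feedback.} Let $\kappa$ be a feedback for a possibly unstable control-affine plant such that $g_0+G\kappa$ is admissible. The closed-loop matrix is determined by the open-loop experiments above. If it passes the test of Corollary~\ref{cor:certificate}, then $\kappa$ stabilizes the plant. If $\kappa$ creates a sink, the test succeeds for the kernel of Corollary~\ref{cor:coordinates} once $\eta$ is small.
\end{remark}

\section{Conclusions and outlook}\label{sec:concl}

For a smooth system with a sink, a single Jacobian decides whether the kEDMD matrix of a sufficiently smooth kernel is reliable. If $\|A\|<1$, the leading eigenvalues converge, the matrix is stable, and the linear predictor is accurate for all times. If $\|A\|>1$, exact and arbitrarily dense data can produce unstable matrices, and a linear change of coordinates prevents this. For control systems, uniformly stable lifted models exist exactly under incremental exponential stability.

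Several questions remain open. We have not decided the case $\|A\|=1$. For fixed $s$, our upper and lower bounds differ by the factor $\frac52(\|A\|^n/|\det A|)^{1/2}$. The resolution required in Theorem~\ref{thm:main} and the probability in Theorem~\ref{thm:unstable} come from compactness arguments and are not explicit. Finally, noisy data are not covered.

\appendix
\section{Instability for random and quasi-uniform data}\label{app}

We prove Theorem~\ref{thm:unstable}(ii). The matrices now grow in size, so we need a norm in which Lemma~\ref{lem:rank} applies uniformly. Let $x^*=0$, and take $Y$ and $\zeta$ from Lemma~\ref{lem:gadget}. The RKHS of the Mat\'ern kernel on $\R^n$ is $H^s(\R^n)$ with the local inner product
\[
\mathfrak a(f,g)=\sum_{i=0}^s\binom si\int\nabla^if\cdot\nabla^i\bar g .
\]
Let $P$ be the orthogonal projection onto $\mathcal V=\linspan\{\Phi(\cdot-x):x\in\calX\}$, that is, interpolation on $\calX$.

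\subsection{A weighted norm}

Choose $\tau$ with $|F^\tau(x)|\le|x|/2$ on $\Omega$, and set $V=\sum_{t<\tau}|F^t|^2$ near $\Omega$. Extend $V$ to a smooth function on $\R^n$ that is positive except at $0$ and equals one outside a ball $\calB$. For some $q<1$, we have $V\circ F\le qV$ on a neighborhood of $\Omega$ on which $F$ is a diffeomorphism. Let $\chi_0$ be a cutoff supported there with $\chi_0=1$ on $\Omega$, and put $\calK f=\chi_0\cdot(f\circ F)$. Then $\wh\calK:=P\calK|_{\mathcal V}$ is the transpose of $M$.

For small $\ell>0$, let $w=(\ell^2+V)^{1/2}$. For $\beta>0$, define
\[
\|f\|_{\beta,D}^2=\sum_{i=0}^s\int_Dw^{2(i-s-\beta)}|\nabla^if|^2,\qquad\|f\|_\beta=\|f\|_{\beta,\R^n}.
\]
We write $\|f\|'_{\beta,D}$ if the term $i=s$ is omitted. Note that $w\asymp\ell+|x|$ on $\calB$ and $|\nabla^iw^{-2\beta}|\le C_\beta w^{-2\beta-i}$. Below, $C$ is independent of $\beta$, and neither $C$ nor $C_\beta$ depends on $\ell$ or $\calX$. Fix $r_0$ with $\calB_{2r_0}\subset\Omega$. We consider data sets with
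\begin{equation}\label{eq:data}
\operatorname{dist}(x,\calX)\le\kappa(\ell+|x|)\quad\text{on }\calB_{r_0},\qquad|\calX\cap\calB_{2\ell}|\le N .
\end{equation}

We first record the local structure of $f\in\mathcal V$. The rescaled function $\tilde f=\ell^{-\nu-\beta}f(\ell\,\cdot)$ satisfies $\|\tilde f\|_{H^s(\calB_a)}\asymp\|f\|_{\beta,\calB_{a\ell}}$ for $a\in\{1,2\}$, with constants depending on $\beta$. Further, $(\ell^2-\Delta)^s\tilde f$ is a measure on $\calX/\ell$. For fixed $\chi\in C_c^\infty(\calB_2)$, the differential operator $(1-\Delta)^s\chi-\chi(\ell^2-\Delta)^s$ has order $2s-1$. Hence
\begin{equation}\label{eq:local}
(1-\Delta)^s(\chi\tilde f)=\omega+g,\qquad\|\omega\|_{H^{-s}}+\|g\|_{H^{-s+1}}\le C_\beta\|f\|_\beta,
\end{equation}
where $\omega=\chi(\ell^2-\Delta)^s\tilde f$ and $g$ is supported in $\calB_2$.

\begin{lemma}\label{lem:weighted}
There are $\beta,\kappa>0$ such that, for each $N$, the following holds in the norm $\|\cdot\|_\beta$, uniformly over small $\ell$ and all data satisfying~\eqref{eq:data}. The operators $P$ and $\wh\calK$ are bounded, and $\wh\calK$ has norm at most $|\zeta|/2$ on a subspace of $\mathcal V$ of bounded codimension.
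\end{lemma}
\begin{proof}
On the support of $\chi_0$, we have $w\circ F\le w$. Where $V\ge\ell^2$, we even have $w\circ F\le q_1w$ with $q_1^2=(1+q)/2<1$. The remaining points are mapped into $\calB_\ell$. The chain rule and a change of variables give
\begin{equation}\label{eq:Kw}
\|\calK f\|_\beta\le Cq_1^\beta\|f\|_\beta+C\|f\|_{\beta,\calB_\ell}.
\end{equation}

Next, let $g\in H^s$ and $e=g-Pg$. The function $w^{-2\beta}e$ vanishes on $\calX$, so $\mathfrak a(e,w^{-2\beta}e)=\mathfrak a(g,w^{-2\beta}e)$. Let $\mathfrak a_\beta$ be the form $\mathfrak a$ with the weight $w^{-2\beta}$ inserted in each integral. Since $w$ is constant outside $\calB$, Leibniz's rule gives, for all $f\in H^s$,
\[
|\mathfrak a(f,w^{-2\beta}e)-\mathfrak a_\beta(f,e)|\le C_\beta\|f\|_\beta\|e\|'_{\beta,\calB}.
\]
Moreover, $\mathfrak a_\beta(f,f)\le C\|f\|_\beta^2$ and $\|e\|_\beta^2\le\mathfrak a_\beta(e,e)+(\|e\|'_{\beta,\calB})^2$. With Young's inequality, we obtain
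\[
\|e\|_\beta\le C\|g\|_\beta+C_\beta\|e\|'_{\beta,\calB}.
\]
Rescale $\calB_\ell$ and the shells $\calB_{2^{i+1}\ell}\setminus\calB_{2^i\ell}$ inside $\calB_{r_0}$ to unit size. By~\eqref{eq:data}, the data in each piece then have fill distance $O(\kappa)$. Summing~\eqref{eq:samp2} over the pieces yields $\|e\|'_{\beta,\calB_{r_0/2}}\le C_\beta\kappa\|e\|_\beta$. For small $\kappa=\kappa(\beta)$, this term can be absorbed, and
\[
\|e\|_\beta\le C\|g\|_\beta+C_\beta\|e\|_{H^{s-1}(\calB)} .
\]
Since $\|e\|_{H^s}\le\|g\|_{H^s}\le C_\beta\|g\|_\beta$, the projection $P$ is uniformly bounded, and so is $\wh\calK$. By Rellich's theorem, a bounded number of linear conditions on $e$, and thus on $g$, makes the last term at most $\|g\|_\beta$. Under these conditions, $\|Pg\|_\beta\le C_1\|g\|_\beta$ with $C_1$ independent of $\beta$.

Now fix $\beta$ so that the first term in~\eqref{eq:Kw} is at most $|\zeta|\|f\|_\beta/(4C_1)$. Require that the coefficients of $f\in\mathcal V$ at the points of $\calX\cap\calB_{2\ell}$ vanish, which amounts to at most $N$ conditions. Then $\omega=0$ in~\eqref{eq:local}, and $\|\tilde f\|_{H^{s+1}(\calB_1)}\le C_\beta\|f\|_\beta$. By Rellich's theorem again, a bounded number of further conditions makes the second term in~\eqref{eq:Kw} at most $|\zeta|\|f\|_\beta/(4C_1)$ as well. Imposing also the conditions on $g=\calK f$ gives $\|\wh\calK f\|_\beta\le\frac12|\zeta|\|f\|_\beta$.
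\end{proof}

\subsection{Clusters of fixed relative size}

\begin{lemma}\label{lem:robust}
Let $\kappa$ be as in Lemma~\ref{lem:weighted}, and fix $N$ and $a\in(0,1)$. For all sufficiently small $\veps>0$, independently of the small parameter $\ell$, the following holds. If $\calX$ satisfies~\eqref{eq:data} and $\calX\cap\calB_{a\ell}=\veps\ell Y'$, where $Y'$ arises from $Y$ by moving each point by at most $\veps$, then $M$ has an eigenvalue in $\mathcal Z$.
\end{lemma}
\begin{proof}
Otherwise, there are counterexamples $\calX_j,\ell_j,Y_j$ with $\veps_j\searrow0$. Apply Lemma~\ref{lem:quasi} with $F_j=F(\ell_j\,\cdot)/\ell_j$, and define $\phi_j(f)=\mu_j(\tilde f)$. This functional depends only on values at data points. Hence $\phi_j\circ P=\phi_j$ and $\phi_j((\wh\calK-\zeta)f)=\rho_j(\tilde f)$.

Take $\chi\in C_c^\infty(\calB_a)$ equal to one near $0$, and let $f\in\mathcal V$ with $\|f\|_\beta\le1$. By~\eqref{eq:local}, for large $j$,
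\[
\rho_j(\tilde f)=\rho_j(\chi\tilde f)=\langle\rho_j,\bar\omega\rangle+\langle\rho_j,\bar g\rangle .
\]
Here $\omega$ is bounded in $V_{\veps_jY_j}$, and $g$ lies in a fixed compact subset of $H^{-s}$. By Lemma~\ref{lem:quasi}, both terms tend to zero uniformly in $f$.

On the other hand, choose unit vectors $v_j\in H^s$ with $\mu_j(v_j)=\|\mu_j\|$, and define $f_j$ by $\tilde f_j=\chi v_j$. Then $\|Pf_j\|_\beta$ is bounded by Lemma~\ref{lem:weighted}, and $\phi_j(Pf_j)=\|\mu_j\|$. So the norms of $\phi_j$ on $\mathcal V$ stay away from zero, and the smallest singular value of $\zeta-\wh\calK$ tends to zero. By Lemmas~\ref{lem:weighted} and~\ref{lem:rank}, $\wh\calK$ has an eigenvalue in $\mathcal Z$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}{\rm(ii)}]
Let $\ell=Ld^{-1/n}$ and $a=1/L$ with a large constant $L$. Let $\mathcal E_d$ be the event that $\calB_{a\ell}$ contains exactly $|Y|-1$ random samples, one in each ball of radius $\veps^2\ell$ around a point of $\veps\ell(Y\setminus\{0\})$. All of these balls, and $\calB_{a\ell}$ itself, have volume proportional to $1/d$. Hence $\liminf_d\mathbb P(\mathcal E_d)>0$ for every fixed $L$ and every small $\veps$.

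Conditionally on $\mathcal E_d$, the remaining samples are i.i.d.\ on $\Omega\setminus\calB_{a\ell}$, with a law that does not depend on $\veps$. For $i\ge0$, cover $\{x\in\calB_{r_0}:2^i\ell\le\ell+|x|<2^{i+1}\ell\}$ by $C\kappa^{-n}$ balls of diameter $\kappa2^i\ell$ centered in this set. For large $L$, each such ball contains no sample with conditional probability at most $\exp(-c(\kappa L2^i)^n)$, where $c>0$. We fix $L$ so that these probabilities sum to at most $\frac14$. By Markov's inequality, we can then fix $N$ so that the second condition in~\eqref{eq:data} fails with conditional probability at most $\frac14$. Finally, we choose $\veps$ according to Lemma~\ref{lem:robust}. For large $d$, the matrix $M$ then has an eigenvalue in $\mathcal Z$ with probability at least $\frac12\mathbb P(\mathcal E_d)$.

The event that this happens for infinitely many $d$ therefore has positive probability. It is invariant under finite permutations of the samples, so it has probability one by the Hewitt--Savage law.

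For quasi-uniform data, take a maximal $\kappa\ell/2$-separated subset of $\Omega$ containing $0$ and add the points of $\veps\ell Y$. Lemma~\ref{lem:robust} applies with $a=\kappa/4$ and with $\veps$ independent of $\ell$. Thus the ratio of fill distance to separation distance stays bounded as $\ell\to0$.
\end{proof}

\end{document}
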